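\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\TT{\mathcal T}
\def\EE{\mathcal E}
\def\eee{\mathrm e}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\k{\kappa}

\begin{document}

\title[From the front to the genealogy]{From the front to the genealogy: finite-size replica symmetry breaking in variable speed branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the ancestral lines and the genealogy of particles sampled from the Gibbs measure of variable speed branching Brownian motion at finite time $t$. The description is uniform over all speed functions with slopes bounded away from zero and infinity, and down to zero temperature. Up to an error $O(\ln t)$, the edges of the genealogical tree carry independent Brownian motions that are conditioned to stay below the front of the F-KPP equation and are pinned to it at the branch points. The tree grows by the rule of a Ruelle cascade, with the Parisi function replaced on each edge by the mean velocity of that motion. We deduce that the Parisi prediction for the overlap, in integrated form, is always correct up to $O(t^{-1/2})$. For strictly concave speed functions we show that the path of the rightmost particle converges locally to the Ferrari--Spohn diffusion, we compute the $t^{-2/3}$ correction to the Parisi function, and we find that the Ghirlanda--Guerra identities fail at the same order. We follow the path and the overlap from there to the identity function, through a critical window of width $t^{-1/2}$.
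\end{abstract}

\maketitle

\section{Introduction}

Gaussian processes indexed by trees are the simplest setting in which one can ask how a covariance shapes the extremes of a random landscape. They entered spin glass theory with Derrida's generalised random energy models. Their continuous-time version is variable speed branching Brownian motion (BBM) \cite{DS,BH14}.

Fix a time horizon $t$ and a \emph{speed function} $A:[0,1]\to[0,1]$ with $A(0)=0$ and $A(1)=1$. Particles split in two at rate one and move as Brownian motions whose variance at time $s$ is $tA(s/t)$. We assume that all difference quotients of $A$ lie in $[1/L,L]$ for some constant $L$. Otherwise $A$ is arbitrary, and it may depend on $t$. We shall use the variance as the clock. Particles then perform standard Brownian motion on $[0,t]$ and split at rate
\begin{equation}
r(s)=S'(s)\in[1/L,L],\qquad S(s)=tA^{-1}(s/t).
\end{equation}
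For a particle $v$ alive at time $t$, let $X_s(v)$ be the position of its ancestor at time $s$, with $X_0(v)=0$. Let $R(v,w)$ be the time at which the lines of $v$ and $w$ separate, with $R(v,v)=t$. Given the tree, $R(v,w)$ is the covariance of $X_t(v)$ and $X_t(w)$.

The position of the maximum depends sharply on the shape of $A$.
\begin{itemize}
\item[(i)] If $A(x)<x$ on $(0,1)$, with suitable regularity at the ends, it is $\sqrt2t-\frac1{2\sqrt2}\ln t+O(1)$ \cite{BH15}.
\item[(ii)] If $A(x)=x$, it is $\sqrt2t-\frac3{2\sqrt2}\ln t+O(1)$ \cite{Br}.
\item[(iii)] If $A$ is smooth and strictly concave, the linear term is smaller and the first correction is of order $t^{1/3}$ \cite{FZ,MZ,Mal,NRR}.
\end{itemize}
Bovier and Hartung \cite{BH20} examined the transition at the identity by means of two speeds $1\pm t^{-\a}$, $\a<1/2$. Alban, Bovier, Gros and Hartung \cite{ABGH} extended this to larger families. In each case the proofs rest on a localisation of the ancestors of extremal particles that is adapted to the family at hand.

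In spin glass terms, this transition is one between different kinds of replica symmetry breaking, and its order parameter is the genealogy. Let $v_1,v_2,\dots$ be independent samples from the Gibbs measure, which gives $v$ a weight proportional to $\eee^{\b X_t(v)}$. Denote by $\Q$ the joint law of the BBM and the samples, and also the expectation under this law. Put $R_{ij}=R(v_i,v_j)$, and let $\zeta_t$ be the law of the overlap $R_{12}/t$. Let $\check S$ be the greatest convex minorant of $S$, and set
\begin{equation}\label{lambda}
\l(s)=\b\wedge\sqrt{2\check S'(s)}.
\end{equation}
For fixed $A$ and the model on the binary tree, Bovier and Kurkova \cite{BK} showed that the overlaps converge to those of the Ruelle cascade \cite{Ru} with \emph{Parisi function} $x(q)=\l(qt)/\b$. A cascade is generated by the following rule, which is a form of the Ghirlanda--Guerra identities \cite{GG}. If $k$ of the first $n$ samples share an ancestor at time $qt$, and the others do not descend from it, then the next sample descends from it with probability
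\begin{equation}\label{crp}
\frac{k-x(q)}{n}.
\end{equation}

This limit does not resolve the transition, since it is the same for all speed functions that tend to the identity. What is known beyond it concerns mainly the identity itself. There, for branching random walks, the path of a sample converges to a Brownian excursion at low temperature \cite{CMM}, and to related processes near the critical temperature \cite{Pa}. Derrida and Mottishaw \cite{DM16} predicted a correction of order $t^{-1/2}$ to the overlap distribution; see also \cite{CP}. As further problems they named the overlaps of three or more paths, and models with a continuous Parisi function. For generalised random energy models, their calculations in \cite{DM18} indicate that finite-size effects break the relations predicted by replica theory.

In this paper we find the finite-size replacement of \eqref{crp}, for every $n$ and every speed function. It comes from a localisation theorem that is equally general.

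\subsection*{Localisation.}
Fix $\b_0>0$ and let $\b\ge\b_0$; we allow $\b$ to depend on $t$. For a BBM started from $x$ at time $s$, put
\begin{equation}
u(s,x)=1-\E_{s,x}\bigl[\eee^{-Z}\bigr],\qquad Z=\sum_v\eee^{\b X_t(v)}.
\end{equation}
This function solves the time-inhomogeneous F-KPP equation
\begin{equation}\label{fkpp}
\partial_su+\tfrac12\partial_x^2u+r(s)u(1-u)=0,\qquad u(t,x)=1-\exp(-\eee^{\b x}).
\end{equation}
Its \emph{front} is the continuous curve $\g$ defined by $u(s,\g(s))=1/2$.

Let $\TT_n$ be the tree spanned by the lines of $v_1,\dots,v_n$, together with its branching times. An edge $e$ of $\TT_n$ occupies a time interval $[s_e,s_e']$ and is used by $k_e$ of the samples. Write $X^e$ for the path along $e$. We associate with $e$ the law $\nu_e$ of a single Brownian path $Y$ on $[s_e,s_e']$.
\begin{itemize}
\item If $k_e\ge2$, then $Y$ is a Brownian bridge from $\g(s_e)-1$ to $\g(s_e')-1$, conditioned to stay below $\g$.
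\item If $k_e=1$, so that $s_e'=t$, then $Y$ is a Brownian motion with drift $\b$ started from $\g(s_e)-1$, conditioned to stay below $\g$.
\end{itemize}
Let $M_e(s)$ be the mean of $Y_s$ under $\nu_e$. For $n=1$ there is one edge, and we write $\nu$ and $M$.

\begin{theorem}\label{thm.path}
For all $n,p\ge1$ there is a constant $C=C(n,p,L,\b_0)$ such that the following holds for $t\ge C$. One can couple $\Q$ with two families of paths $(Y^{e,-})_e$ and $(Y^{e,+})_e$, each of which has law $\bigotimes_e\nu_e$ given $\TT_n$, so that with probability at least $1-t^{-p}$,
\begin{equation}
Y^{e,-}_s-C\ln t\le\g(0)+X^e_s\le Y^{e,+}_s+C\ln t\qquad\text{for all $e$ and all $s\in[s_e,s_e']$}.
\end{equation}
\end{theorem}

Let $p_e(s)$ be the conditional probability, given $\TT_n$, that $v_{n+1}$ descends from the particle on $e$ at time $s$. These functions determine the law of $\TT_{n+1}$ given $\TT_n$, and hence the whole genealogy. To measure the deviation from a cascade, define, for bounded $f$,
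\begin{equation}
\Delta_t(f)=\frac2t\,\Q\bigl[f(R_{12}/t)(R_{12}-R_{13})_+\bigr]-\iint f(q)(q-q')_+\,\zeta_t(dq)\zeta_t(dq').
\end{equation}
By \eqref{crp}, the corresponding quantity vanishes in every Ruelle cascade.

\begin{theorem}\label{thm.gen}
There is a constant $C=C(n,L,\b_0)$ such that, for $t\ge C$,
\begin{equation}\label{gen}
\Q\Bigl[\max_e\sup_{s\in[s_e,s_e']}\Bigl|\b\int_{s_e}^s\bigl(k_e-np_e(s')\bigr)ds'-\bigl(M_e(s)-M_e(s_e)\bigr)\Bigr|\Bigr]\le C\ln t.
\end{equation}
Moreover, uniformly in $s\in[0,t]$,
\begin{align}
\b\,\Q[(s-R_{12})_+]&=M(s)-\g(0)+O(\ln t),\label{one}\\
\b t\,\Delta_t(f)&=\int f(q)\bigl(\g(qt)-M(qt)\bigr)\zeta_t(dq)+O(\|f\|_\infty\ln t).\label{defect}
\end{align}
\end{theorem}

In words, \eqref{crp} holds on the edge $e$ with $M_e'/\b$ in place of the Parisi function. This function depends on the edge, because a line must return to the front in order to branch. Formula \eqref{defect} expresses the resulting defect through the mean distance to the front.

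The remaining theorems make this explicit. The first requires no further assumption.

\begin{theorem}\label{thm.rate}
There is a constant $C=C(L,\b_0)$ such that, for $t\ge C$,
\begin{equation}
\sup_{q\in[0,1]}\Bigl|\int_0^q\bigl(\b\,\zeta_t([0,q'])-\l(q't)\bigr)dq'\Bigr|\le\frac C{\sqrt t}.
\end{equation}
\end{theorem}

The order $t^{-1/2}$ is optimal, by Theorem \ref{thm.window} below. As an example, take the decreasing speeds $1\pm t^{-\a}$ of \cite{BH20}, with $\a<1/2$ and fixed $\b>\sqrt2$. Theorem \ref{thm.rate} and the monotonicity of distribution functions show that a fixed small neighbourhood of $1/2$ has $\zeta_t$-mass $\sqrt2\,t^{-\a}/\b+O(t^{-1/2})$.

Next we consider full replica symmetry breaking. Fix $\a\in[0,1/2)$ and $c_0>0$, and assume that $r(s)=\frac12\l_t(s/t)^2$, where $\l_t\in C^2[0,1]$ and
\begin{equation}\label{concave}
t^\a\l_t'\to\k\ \text{ uniformly},\qquad \min\k>0,\qquad\|\l_t''\|_\infty=O(t^{-\a}),\qquad\b\ge\l_t(1)+c_0.
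\end{equation}
With $\a=0$ this covers every fixed $A\in C^3$ with $A''<0$ and $A'(1)>0$. With $\a>0$ it covers $A(x)=x+t^{-\a}a(x)$ for $a\in C^3$ with $a''<0$, and then $\k=-a''/\sqrt2$.

Let $-\omega=-2.338\ldots$ be the largest zero of the Airy function. For a number $\k>0$, the operator $H_\k=-\frac12\partial_y^2+\k y$ on $(0,\infty)$, with Dirichlet boundary condition, has lowest eigenvalue and normalised ground state
\begin{equation}
\EE(\k)=2^{-1/3}\omega\k^{2/3},\qquad\varphi_\k(y)\propto\mathrm{Ai}\bigl((2\k)^{1/3}y-\omega\bigr).
\end{equation}
The \emph{Ferrari--Spohn diffusion} with parameter $\k$ \cite{FS} is the stationary diffusion with generator $\frac12\partial_y^2+(\varphi_\k'/\varphi_\k)\partial_y$. Its marginal density is $\varphi_\k^2$, and its mean is $\EE'(\k)=2\EE(\k)/(3\k)$. Set
\begin{equation}
T=t^{2(1+\a)/3},\qquad\Gamma_t(q)=t\int_0^q\l_t(q')dq'-\frac tT\int_0^q\frac{\EE(\k(q'))}{\l_t(q')}dq'.
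\end{equation}

\begin{theorem}\label{thm.airy}
Assume \eqref{concave}, and let $q\in(0,1)$ and $t\uparrow\infty$.
\begin{itemize}
\item[(i)] The process $\theta\mapsto T^{-1/2}\bigl(\Gamma_t(q+T\theta/t)-X_{qt+T\theta}(v_1)\bigr)$ converges in law, for the topology of locally uniform convergence, to the Ferrari--Spohn diffusion with parameter $\k(q)$. The same holds with the rightmost particle in place of $v_1$.
\item[(ii)] Locally uniformly in $q$,
\[
\b t\int_0^q\zeta_t([0,q'])dq'=\Gamma_t(q)-\frac{2\EE(\k(q))}{3\k(q)}\sqrt T+o(\sqrt T).
\]
\item[(iii)] If $\b$ is fixed and $f$ is continuous with compact support in $(0,1)$, then
\[
\lim_{t\uparrow\infty}T\Delta_t(f)=\frac2{3\b^2}\int_0^1f(q)\EE(\k(q))dq.
\]
\end{itemize}
\end{theorem}

For a fixed speed function, write $\l_*$ for $\l_t$, so that $\k=\l_*'$. Then (ii) states that
\begin{equation}
\b\,\zeta_t([0,q])=\l_*-t^{-2/3}\Bigl(\frac{\EE(\l_*')}{\l_*}+\frac23\Bigl(\frac{\EE(\l_*')}{\l_*'}\Bigr)'\Bigr)+o(t^{-2/3})
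\end{equation}
in the sense of distributions on $(0,1)$. By (iii), no choice of a corrected Parisi function makes the genealogy a cascade to this order. That the Ferrari--Spohn scaling is related to this model was noted in \cite{MZ}, where the observation is attributed to Ioffe.

At $\a=1/2$ the time scale $T$ reaches $t$, and a different limit appears.

\begin{theorem}\label{thm.window}
Let $A(x)=x+t^{-1/2}a(x)$, where $a(0)=a(1)=0$ and $a$ is Lipschitz with a derivative of bounded variation. Let $\b\ge\sqrt2+c_0$ and put $f=a/\sqrt2$. Let $y$ have the law of the normalised Brownian excursion reweighted by $\exp\bigl(\int_0^1y\,df'\bigr)$. Then
\[
\Bigl(\frac{\sqrt2qt-X_{qt}(v_1)}{\sqrt t}\Bigr)_{q\in[0,1]}\longrightarrow f+y\qquad\text{in law in }C[0,1],
\]
and the same holds for the rightmost particle. The function $G=f+\E y$ is concave, and at each $q\in(0,1)$ where it is differentiable,
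\begin{equation}\label{window}
\b\,\zeta_t([0,q])=\sqrt2-t^{-1/2}G'(q)+o(t^{-1/2}).
\end{equation}
\end{theorem}

The two-speed model of \cite{BH20} at $\a=1/2$ corresponds to $a(x)=\pm(x\wedge(1-x))$, for which the weight is $\exp(\mp\sqrt2\,y(1/2))$. For $a=0$ one has $G(q)=\sqrt{8q(1-q)/\pi}$, and \eqref{window} agrees with the prediction of \cite{DM16}.

\begin{remark}
All statements concern the law $\Q$, which is averaged over the BBM, and we treat binary branching only. Two of our tools are well established. One is the description of a distinguished line as a Brownian motion killed at rate $2u$; see \cite{CR,ABBS} and the linearised recursion in \cite{DM16}. The other is Gaussian integration by parts for overlaps; see \cite{GG,BK,Ja}. We link them through monotonicity. This allows us to work with a front that is only known up to a large error, and to treat all speed functions at once.
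\end{remark}

\subsection*{Outline of the paper.}
Section 2 collects estimates on the F-KPP equation and a comparison principle for conditioned Brownian motions. Section 3 proves Theorems \ref{thm.path} and \ref{thm.gen}. Sections 4, 5 and 6 prove Theorems \ref{thm.rate}, \ref{thm.airy} and \ref{thm.window}. These three sections follow the same plan. We locate the front up to an error that is at most the size of the fluctuations of a line, and then study one Brownian motion below an explicit curve.

\section{Preliminaries about the F-KPP equation}

Constants $c,C>0$ may change from line to line. They depend only on $L$, $\b_0$ and the fixed data of the statement being proved, and in particular not on $t$ or $\b$. We assume that $t$ is large.

The function $u$ takes values in $(0,1)$. It is smooth in $x$ with bounded derivatives, and Lipschitz in $s$. For a Brownian motion $B$ and a stopping time $\tau\in[s,t]$, the Feynman--Kac formula gives
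\begin{equation}\label{fk}
u(s,x)=\E_{s,x}\Bigl[\exp\Bigl(\int_s^\tau r(s')\bigl(1-u(s',B_{s'})\bigr)ds'\Bigr)u(\tau,B_\tau)\Bigr].
\end{equation}
The first lemma shows that the front has bounded width. It is a variant of the steepness comparison that goes back to \cite{KPP}.

\begin{lemma}\label{steep}
We have $\partial_xu\ge cu(1-u)$. Consequently $\g$ is well defined and continuous, and for $z\ge0$,
\begin{equation}\label{tails}
u(s,\g(s)-z)\le\eee^{-cz},\qquad1-u(s,\g(s)+z)\le\eee^{-cz}.
\end{equation}
Moreover, $|\g(s)|\le C(1+t-s)$.
\end{lemma}

\begin{proof}
Put $F=u(1-u)$, $h(u)=u(1-u)(2-u)$ and $w=\partial_xu-ch(u)$, where $c=(\b_0/2)\wedge(12L)^{-1/2}$. Let $\mathcal L=\partial_s+\frac12\partial_x^2+r(1-2u)$. By \eqref{fkpp},
\[
\mathcal L\partial_xu=0,\qquad\mathcal Lh(u)=rF^2+\tfrac12h''(u)(\partial_xu)^2.
\]
Now use $(\partial_xu)^2=c^2h^2+(\partial_xu+ch)w$, together with $-6\le h''\le0$ and $F\le h\le2F$. This gives
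\[
\Bigl(\mathcal L+\frac c2h''(\partial_xu+ch)\Bigr)w=-c\Bigl(rF^2+\frac{c^2}2h''h^2\Bigr)\le-cF^2\Bigl(\frac1L-12c^2\Bigr)\le0.
\]
At time $t$ we have $\partial_xu=-\b(1-u)\ln(1-u)\ge\b F\ge ch$, so that $w(t,\cdot)\ge0$. The coefficients are bounded, so the Feynman--Kac formula gives $w\ge0$ at all times. Thus $\ln(u/(1-u))$ has slope at least $c$ in $x$, which implies \eqref{tails}. The last assertion follows from \eqref{fk}, in the form
\[
\E_{s,x}[u(t,B_t)]\le u(s,x)\le\eee^{L(t-s)}\E_{s,x}[\eee^{\b_0B_t}].\qedhere
\]
\end{proof}

We shall often measure a Brownian motion $B$ by its distance $y=g-B$ from a Lipschitz curve $g$. By the Cameron--Martin formula, the law of $y$ on $[s,s']$ has density
\begin{equation}\label{cm}
\exp\Bigl(\int_s^{s'}g'\,dy-\frac12\int_s^{s'}(g')^2\Bigr)
\end{equation}
with respect to Brownian motion. If $g'$ has bounded variation, then $\int g'dy=[g'y]_s^{s'}-\int y\,dg'$.

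For $s\le t-2$, let $y$ be a Brownian motion started from $1$ at time $s$. Let $E_s$ be the event that $y>0$ on $[s,t-1]$ and $y_{t-1}\in[1,2]$. Define
\begin{equation}
I_g(s)=\E\Bigl[\exp\Bigl(\int_s^{t-1}\bigl(r-\tfrac12(g')^2\bigr)+\int_s^{t-1}g'\,dy\Bigr);\,E_s\Bigr].
\end{equation}

\begin{lemma}\label{front}
\begin{itemize}
\item[(i)] Let $\l:[0,t]\to[c,\b]$ be any non-decreasing function, and let $g(s)=-\int_s^t(\l/2+r/\l)$. Then $\g\ge g-C$.
\item[(ii)] Let $g$ be $C$-Lipschitz, with $\g\ge g-C\ln t$. Suppose that either $g(t)=0$, or $g(t)\le0$ and $\b\le C$. Then, for $s\le t-2$,
\[
\g(s)\le g(s)+C'\ln^2t+C'\ln_+\frac1{\eee^{\b g(t)}I_g(s)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Start from $x<g(s)$, and let $\tau$ be the minimum of $t$ and the hitting time of $g$. By It\^o's formula, $\exp\bigl(S(s')+\l(s')(B_{s'}-g(s'))\bigr)$ is a supermartingale up to time $\tau$. Indeed, the only term of finite variation in its stochastic logarithm comes from $(B-g)d\l\le0$. Also $u(\tau,B_\tau)\le\eee^{\l(\tau)(B_\tau-g(\tau))}$, since $\l\le\b$. Hence \eqref{fk} gives $u(s,x)\le\eee^{\l(s)(x-g(s))}$, which proves (i).

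(ii) By \eqref{tails} there is $K=O(\ln t)$ such that $u\le1/t$ below the curve $g-K$. Take $\tau=t-1$ in \eqref{fk} and keep only the paths for which $g-K-B$ lies in $E_s$. By \eqref{cm},
\[
u(s,g(s)-K-1)\ge\eee^{-L}I_g(s)\,u\bigl(t-1,g(t-1)-K-2\bigr).
\]
For $z\ge0$ we have $u(t-1,-z)\ge\E_{t-1,-z}[u(t,B_t)]\ge c\max(\eee^{-z^2},\eee^{-\b z})$. In either of the two cases, the last factor above is therefore at least $\eee^{\b g(t)-CK^2}$. Finally, by \eqref{tails}, a bound $u(s,x)\ge\eee^{-k}$ with $k\ge0$ implies $\g(s)\le x+k/c$.
\end{proof}

We write $\preceq$ for the stochastic order on laws of paths, with paths ordered pointwise. The following comparison principle is standard; compare \cite{CH,CIW}.

\begin{lemma}\label{mono}
Consider Brownian motion on a compact interval, with a given starting point and with an end point that is either given or free. Weight it by finitely many factors $\exp(-\int V(s,B_s)\pi(ds))$, where $\pi$ is a finite measure and $V$ is continuous with $V\ge-C(1+|x|)$. Condition it to stay below a continuous wall that lies strictly above the given points.

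The resulting law decreases for $\preceq$ if we lower the starting point, the end point or the wall. It also decreases if we insert a further factor whose $V$ is non-decreasing in $x$.
\end{lemma}

\begin{proof}
On a finite grid of times the Gaussian density is log-supermodular, and every other factor depends on a single coordinate. The claim is then the Holley--Preston inequality \cite{Pr}. Now let the mesh tend to zero.
\end{proof}

An atom of $\pi$ at the final time produces a terminal weight, so the lemma covers drifts. We use the following two facts repeatedly.
\begin{itemize}
\item[(W)] If $\g$ is replaced in the definition of $\nu_e$ by a curve at uniform distance at most $d$, then the new law lies between the translates $\nu_e-d$ and $\nu_e+d$. This is immediate from Lemma \ref{mono}.
\item[(S)] If $P_t^-\preceq P_t\preceq P_t^+$ and both $P_t^\pm$ converge weakly to $P$, then so does $P_t$. Indeed, in a monotone coupling the two outer paths form a tight pair. Every limit is an ordered pair with equal marginals, so its components coincide.
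\end{itemize}

\section{The law of the sampled tree: the general case}

\subsection{Recursive structure}
We first remove the partition function from the denominator of the Gibbs weights. Let $W_n$ be an independent Gamma variable with shape parameter $n$, and define $\xi=\xi_n$ by $\eee^{\b\xi}Z=W_n$. We shift all paths by $\xi$ and write $B=\xi+X$. Inserting the density of $W_n$, we find, for any non-negative function $\Phi$ of $\TT_n$ and the shifted paths,
\begin{equation}\label{rep}
\Q[\Phi]=\frac\b{(n-1)!}\int_\R dx\;\E_{0,x}\Bigl[\sum_{v_1,\dots,v_n}\Phi\;\eee^{-Z}\prod_{i=1}^n\eee^{\b X_t(v_i)}\Bigr].
\end{equation}
On the right, the BBM starts from $x$ and $\Phi$ is evaluated on its paths.

Next we integrate out the subtrees that contain no sample. Along an edge, branchings occur at rate $r$. Either child may continue the edge, and the descendants of the other child contribute a factor $1-u$ to $\eee^{-Z}$. Summing over the number of such branchings, the edge receives the weight
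\[
\exp\Bigl(-\int r+2\int r(1-u)\Bigr)=\exp\Bigl(\int r\Bigr)\exp\Bigl(-2\int r(s)u(s,B_s)ds\Bigr).
\]
A branch point of $\TT_n$ contributes $2r(s)ds$. A leaf that is sampled $k$ times contributes $\eee^{k\b B_t}\exp(-\eee^{\b B_t})$.

Call the root and the end points of the edges with $k_e\ge2$ the \emph{nodes} of $\TT_n$. The product form of the weights gives the following.

\begin{lemma}\label{product}
Given $\TT_n$ and the values of $B$ at the nodes, the paths on the edges are independent. If $k_e\ge2$, the path is a Brownian bridge weighted by $\exp(-2\int ru(s,B_s)ds)$. If $k_e=1$, it is a Brownian motion with drift $\b$, weighted by $\exp(-2\int ru(s,B_s)ds-\eee^{\b B_t})$.
\end{lemma}

\subsection{Localisation of paths}

\begin{proposition}\label{loc}
For all $n,p$ there is $K=O(\ln t)$ such that the following hold with probability at least $1-t^{-p}$.
\begin{itemize}
\item[(a)] $|\xi-\g(0)|\le K$.
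\item[(b)] On all edges, $B$ stays below $\g+K+1$.
\item[(c)] At every node, $|B-\g|\le K$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $W_1$ is exponential, $\Q(\xi_1\le x)=u(0,x)$. By \eqref{tails}, $\xi_1-\g(0)$ has exponential tails. So does $\xi_n-\xi_1=\b^{-1}\ln(W_n/W_1)$. This proves (a). It also shows that, in the rest of the proof, we may pass freely between the shifts $\xi_1$, $\xi_2$, $\xi_n$ and $\g(0)$, at the price of increasing $K$.

Start a BBM from $x=\g(0)-K$. If some particle reaches $\g$, then at the first such time the conditional expectation of $1-\eee^{-Z}$ is at least $1/2$. The probability of this event is thus at most $2u(0,x)\le2\eee^{-cK}$. This proves (b) and the upper bound in (c).

For the lower bound in (c) it suffices, by a union bound over pairs, to take $n=2$. Compare \eqref{rep} for $n=2$ with \eqref{rep} for $n=1$. If the second line leaves the first at a time $s<t$, the additional weight is $2r(s)\E_{s,B_s}[Z\eee^{-Z}]ds$. Since $z\eee^{-z}\le1-\eee^{-z}$, this is at most $2r(s)u(s,B_s)ds$. If $v_2=v_1$, the additional weight is $\eee^{\b B_t}$. The measure for $n=1$ has total mass one, and $\eee^{\b\g(t)}=\ln2$. Therefore
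\[
\Q\bigl(B_{R_{12}}\le\g(R_{12})-K\bigr)\le2Lt\,\eee^{-cK}+\eee^{-\b_0K}.
\]
It remains to choose $K$ as a large multiple of $\ln t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.path}}
Apply Proposition \ref{loc} with $p+1$, and condition on $\TT_n$, on the values at the nodes, and on the event in that proposition. The event (b) is a product over the edges. Hence the edges remain independent, and the law $\pi_e$ on $e$ is that of Lemma \ref{product} conditioned to stay below $\g+K+1$.

The functions $u(s,\cdot)$ and $x\mapsto\eee^{\b x}$ are increasing. By Lemma \ref{mono}, removing the corresponding weights raises the law. So does moving the given end points up to $\g+K$. Thus
\[
\pi_e\preceq\nu_e+K+1.
\]

For the opposite bound we keep the weights, move the given end points down to $\g-K-1$, and move the wall down to $\g-K$. This produces a law $\pi_e^-\preceq\pi_e$. Its density with respect to $\nu_e-K$ is proportional to a function with values in
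\[
\bigl[\exp(-2Lt\,\eee^{-cK}-\eee^{-\b_0K}),\,1\bigr],
\]
by \eqref{tails}. If $K/\ln t$ is large enough, the total variation distance between $\pi_e^-$ and $\nu_e-K$ is therefore at most $t^{-p-1}$.

We realise these orderings by Strassen's theorem, independently on the edges, of which there are at most $2n-1$. Outside the event of Proposition \ref{loc} we draw the paths $Y^{e,\pm}$ independently. Since $\nu_e$ depends only on $\TT_n$, both families have the required conditional law. Finally, (a) allows us to replace $\xi$ by $\g(0)$. \qed

\subsection{Proof of Theorem \ref{thm.gen}}
Let $m_e(s)=\Q[X_s^e\mid\TT_n]$. We claim that
\begin{equation}\label{means}
\Q\Bigl[\max_e\sup_s\bigl|\g(0)+m_e(s)-M_e(s)\bigr|\Bigr]\le C\ln t.
\end{equation}
By Theorem \ref{thm.path} and the Cauchy--Schwarz inequality, it suffices to check that the suprema of $|X^e|$ and $|Y^{e,\pm}|$ have second moments $O(t^2)$.

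For $X^e$ this follows from a union bound over all particles, whose expected number is $\eee^t$. The paths $Y^{e,\pm}$ lie below $\max\g\le Ct$. By Lemma \ref{mono} they dominate a driftless Brownian motion or bridge that is conditioned to stay below the constant $\min\g\ge-Ct$, with its given end points at distance one from this constant. This proves \eqref{means}.

Now condition on the Galton--Watson tree, and fix $n$ leaves. The covariance of $X_s(v_i)$ and $X_t(w)$ is $s\wedge R(v_i,w)$. We integrate $X_s(v_i)$ by parts against the product of the $n$ Gibbs weights. Here $s$ may depend on the tree spanned by the leaves, since that tree is fixed under the conditioning. Summing over the leaves against an arbitrary bounded function of this tree, we obtain
\begin{equation}\label{ibp}
\Q[X_s(v_i)\mid\TT_n]=\b\Bigl(\sum_{j=1}^ns\wedge R_{ij}-n\,\Q[s\wedge R_{i,n+1}\mid\TT_n]\Bigr).
\end{equation}
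On an edge $e$ of the line of $v_i$, the right derivative of the right-hand side is $\b(k_e-np_e(s))$. Together with \eqref{means}, this proves \eqref{gen}.

For $n=1$, \eqref{ibp} reads
\begin{equation}\label{m}
m(s):=\Q[X_s(v_1)]=\b\,\Q[(s-R_{12})_+]=\b t\int_0^{s/t}\zeta_t([0,q])dq,
\end{equation}
and \eqref{one} follows. Note that $m$ is convex, with slope at most $\b$.

For $n=2$ and $s=R_{12}$, the right-hand side of \eqref{ibp} is $2\b\,\Q[(R_{12}-R_{13})_+\mid\TT_2]$. The root edge $e$ ends at time $R_{12}$, and $M_e(R_{12})=\g(R_{12})-1$. Multiply by $f(R_{12}/t)$ and use \eqref{means} and \eqref{m} to get
\[
\b t\,\Delta_t(f)=\int f(q)\bigl(\g(qt)-\g(0)-m(qt)\bigr)\zeta_t(dq)+O(\|f\|_\infty\ln t).
\]
By \eqref{one}, this is \eqref{defect}. \qed

\section{The law of the overlap: the general case}

In this section we prove Theorem \ref{thm.rate}. By \eqref{m}, we have to show that $m(s)=\int_0^s\l+O(\sqrt t)$, with $\l$ as in \eqref{lambda}. We take $\l$ right-continuous on $[0,t)$ and left-continuous at $t$. Note that $c\le\l\le\sqrt{2L}$.

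\subsection{The position of the front}
Let $g$ be the curve of Lemma \ref{front}(i), and put
\[
\ell(s)=g(0)+\int_0^s\l,\qquad D(s)=S(s)-\frac12\int_0^s\l^2\ge0.
\]
The function $\l$ can increase only at points where $S=\check S$, and only until it has reached $\b$. At such points $D=0$. Thus $D\,d\l=0$, and hence
\[
g(s)-\ell(s)=\int_0^s\frac{dD}\l=\frac{D(s)}{\l(s)}\ge0.
\]
If $D(t)>0$, then $\l(t)=\b$ and so $\b\le\sqrt{2L}$. In all cases $\b\ell(t)=-D(t)$.

\begin{proposition}\label{front.gen}
We have $\g\ge\ell-C$ on $[0,t]$, and $\g(s)\le\ell(s)+C\sqrt t$ whenever $D(s)=0$.
\end{proposition}

\begin{proof}
The first bound follows from Lemma \ref{front}(i), since $g\ge\ell$. For $s>t-2$ the second follows from Lemma \ref{steep}, because then $\ell(s)=g(s)=O(1)$.

For $s\le t-2$, restrict the expectation defining $I_\ell(s)$ to paths in $E_s$ that stay below $2\sqrt t$. These have probability at least $t^{-C}$. As $\l$ is bounded and monotone, $|\int\l\,dy|\le C\sqrt t$ on this event. Hence $I_\ell(s)\ge\exp(D(t)-D(s)-C\sqrt t)$. If $D(s)=0$, this says that $\eee^{\b\ell(t)}I_\ell(s)\ge\eee^{-C\sqrt t}$. Now apply Lemma \ref{front}(ii) to $\ell$.
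\end{proof}

\subsection{Conclusion of the proof}
Since $D(0)=0$, we have $\g(0)=\ell(0)+O(\sqrt t)$.

For the upper bound, \eqref{one} and $M\le\g$ give $m(s)\le\int_0^s\l+C\sqrt t$ at the zeros of $D$. Between two consecutive zeros, $\int_0^s\l$ is affine and $m$ is convex, so the bound persists. After the last zero, $\l=\b$ and $m'\le\b$, so it persists there too.

For the lower bound, replace the wall $\g$ in the definition of $\nu$ by $\ell-C$. By Lemma \ref{mono} this lowers $M$. By \eqref{cm}, the distance $y$ to the new wall is a Brownian motion started from $1$, conditioned to stay positive and weighted by
\[
\exp\Bigl(-\int y\,d\l-(\b-\l(t))y_t\Bigr).
\]
Removing this weight increases $y$, again by Lemma \ref{mono}. A Brownian motion started from $1$ and conditioned to stay positive on $[0,t]$ has mean $O(\sqrt t)$ at all times. Hence $M\ge\ell-C\sqrt t$, and \eqref{one} completes the proof. \qed

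\section{The law of the overlap: the strictly concave case}

Throughout this section we assume \eqref{concave}. Note that $T=o(t)$, that $T^{3/2}=t^{1+\a}$, and that $t/T\le\sqrt T$. Put
\[
V(s)=\frac{\l_t'(s/t)}t,\qquad\vartheta(s)=\l_t(s/t)-\frac{\EE(V(s))}{\l_t(s/t)},\qquad g(s)=-\int_s^t\vartheta.
\]
Then $T^{3/2}V(qt)\to\k(q)$ uniformly, and $\EE(V)=O(1/T)$. The bound on $\l_t''$ gives $\vartheta'=V+O(1/(tT))=V(1+O(t^\a/T))$. Also $r-\vartheta^2/2=\EE(V)+O(T^{-2})$. Since $t^{1+\a}/T^2\to0$, it follows that
\begin{equation}\label{balance}
\int_0^t\bigl|r-\tfrac12\vartheta^2-\EE(\vartheta')\bigr|=O(1).
\end{equation}
Moreover, $g(qt)-g(0)=\Gamma_t(q)+o(\sqrt T)$ uniformly in $q$.

The operator $H_\k$ has discrete spectrum and a simple lowest eigenvalue. Hence the kernel of $\eee^{-\theta H_\k}$ satisfies
\begin{equation}\label{spectral}
\eee^{\theta\EE(\k)}\eee^{-\theta H_\k}(z,\cdot)\to\varphi_\k(z)\varphi_\k(\cdot)\qquad\text{as }\theta\uparrow\infty,
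\end{equation}
in $L^2$ and locally uniformly. The dependence on $\k$ is through Brownian scaling.

\subsection{The position of the front}
For $\a=0$, much sharper results on the maximum are proved in \cite{MZ}, and the use of the Airy operator below follows that paper and \cite{Mal,NRR}. We give a proof because we need uniformity in $s$, $\b$ and the speed function.

\begin{proposition}\label{front.airy}
We have $\sup_s|\g(s)-g(s)|=o(\sqrt T)$.
\end{proposition}

\begin{proof}
\emph{Lower bound on $\g$.} Use \eqref{fk} with $x=g(s)-z$, $z>0$, and with $\tau$ the minimum of $t$ and the hitting time of $g$. Apply \eqref{cm}, \eqref{balance} and $u(t,-y)\le\eee^{-\b y}$. For a Brownian motion $y$ started from $z$ and stopped at zero, this gives
\begin{equation}\label{hit}
u(s,g(s)-z)\le C\eee^{-\vartheta(s)z}\,\E\Bigl[\exp\Bigl(\int_s^\tau\bigl(\EE(\vartheta')-\vartheta'y\bigr)-c_0y_\tau\Bigr)\Bigr].
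\end{equation}

Let $U(s,s')$ be the Feynman--Kac evolution with potential $\vartheta'y$, killed at zero. The energy estimate shows that its norm on $L^2(0,\infty)$ is at most $\exp(-\int_s^{s'}\EE(\vartheta'))$. Over one unit of time it maps $L^2$ boundedly into $L^\infty$.

Split the expectation in \eqref{hit} according to the integer $j$ with $\tau\in(s+j,s+j+1]$. Given $y_{s+j}=z'$, the part after time $s+j$ is at most $C\eee^{-cz'}$. Indeed, within one unit of time the path must either hit zero or pay the factor $\eee^{-c_0y_t}$. This function of $z'$ lies in $L^2$, so each $j$ contributes at most $C$. Hence $u(s,g(s)-z)\le Ct\,\eee^{-cz}$, and so $\g\ge g-C\ln t$.

\emph{Upper bound on $\g$.} For $s>t-2$ use Lemma \ref{steep}. For $s\le t-2$, \eqref{cm} and \eqref{balance} give
\[
I_g(s)\ge c\,\E\Bigl[\exp\Bigl(\int_s^{t-1}\bigl(\EE(\vartheta')-\vartheta'y\bigr)\Bigr);E_s\Bigr].
\]
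If $t-s\le4T$, we keep the path below $3\sqrt T$. The integral is then $O(1)$, and $I_g(s)\ge t^{-C}$.

Otherwise, fix $\eta>0$ and remove a stretch of length $T$ at each end of $[s,t-1]$. Cut the remainder into at most $N(\eta)$ intervals, each of length at least $T$, on which $\vartheta'$ varies by a factor of at most $1+\eta$. Require that $y\in[\sqrt T,2\sqrt T]$ at all the cut points. The two end stretches contribute at least $t^{-C}$, as before. On each of the other intervals, replace $\vartheta'$ in the potential by its maximum there. By scaling and \eqref{spectral}, such an interval $J$ contributes at least $c\exp(-\eta\int_J\EE(\vartheta'))$. Altogether,
\[
\ln(1/I_g(s))\le C\ln t+CN(\eta)+C\eta\,t/T.
\]
Since $t/T\le\sqrt T$ and $\eta$ is arbitrary, Lemma \ref{front}(ii) completes the proof.
\end{proof}

\subsection{Localisation of paths}
The next proposition holds for every edge. Inserted into \eqref{gen}, it therefore gives the correction to the rule \eqref{crp} for every $n$. Convergence results of this type are known for Brownian motions and random walks with an area weight; see \cite{FS,ISV}.

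\begin{proposition}\label{local}
Let $e$ be an edge and $s\in[s_e,s_e']$ a time, both deterministic and depending on $t$. Suppose that $s/t\to q$ and $\min(s-s_e,s_e'-s)/T\to\infty$. Under $\nu_e$, the process $\theta\mapsto T^{-1/2}(g-Y)(s+T\theta)$ converges to the Ferrari--Spohn diffusion with parameter $\k(q)$. Moreover,
\[
M_e(s)=\g(s)-\Bigl(\frac{2\EE(\k(q))}{3\k(q)}+o(1)\Bigr)\sqrt T.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{front.airy}, (W) and (S), we may replace the wall $\g$ by $g$. By \eqref{cm}, $y=g-Y$ is then a Brownian motion started from $1$, conditioned to stay positive and weighted by $\exp(-\int\vartheta'y)$. If $k_e\ge2$ it ends at $1$. If $k_e=1$ it carries the further weight $\exp(-(\b-\vartheta(t))y_t)$, which is decreasing in $y_t$.

Rescale time by $T$ and space by $\sqrt T$. The coefficient of the potential becomes $T^{3/2}\vartheta'$. It is at least $\k_0=\frac12\min\k$, and on bounded windows around $s$ it converges uniformly to $\k(q)$.

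\emph{Moment bounds.} Let $\bar y$ be Brownian motion on the same rescaled interval, killed at zero, with weight $\varphi_{\k_0}$ at the initial point, potential $\k_0y$ and a free end. We claim that $y\preceq T^{-1/2}+\bar y$. Given its end points, the process on the right has a higher wall and higher end points than $y$, and a weaker potential. A translation changes the linear potential only by a constant. If $k_e=1$, we condition on the initial point only and drop the terminal weight. So the claim follows from Lemma \ref{mono}.

At distance $\theta$ from the final time, the density of $\bar y$ is
\[
\varphi_{\k_0}\cdot\bigl(\eee^{-\theta(H_{\k_0}-\EE(\k_0))}1\bigr)\Big/\int\varphi_{\k_0}.
\]
For $\theta\le1$ the second factor is bounded. For $\theta\ge1$ it is bounded in $L^2$, because $(\eee^{-H_{\k_0}}1)(z)\le C\eee^{-\k_0z}$. As $\varphi_{\k_0}$ decays exponentially, the rescaled $y$ has bounded second moments, uniformly over the edge.

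\emph{Convergence.} Fix $N,\Lambda,\eta>0$ and consider the rescaled window $[-N,N]$ around $s$. With probability $1-O(\Lambda^{-2})$, both boundary values are at most $\Lambda$. Given such values, Lemma \ref{mono} bounds $y$ on the window by two positive bridges with constant potentials, for large $t$.
\begin{itemize}
\item The upper bound has boundary values $\Lambda$ and parameter $\k(q)-\eta$.
\item The lower bound has boundary values $\eta$ and parameter $\k(q)+\eta$, and is translated down by $\eta$.
\end{itemize}
By \eqref{spectral}, as $N\uparrow\infty$ these bridges converge on compact sets to the Ferrari--Spohn diffusions with the respective parameters. Let $t\uparrow\infty$, then $N\uparrow\infty$, and then $\Lambda\uparrow\infty$ and $\eta\downarrow0$. A diagonal argument and (S) give the convergence in law. The moment bound gives the convergence of the means.
\end{proof}

\subsection{Conclusion of the proof}
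We now prove Theorem \ref{thm.airy}. Recall that $\g(qt)-\g(0)=\Gamma_t(q)+o(\sqrt T)$.

Part (i) for $v_1$ follows from Theorem \ref{thm.path}, Proposition \ref{local} and (S), since $\ln t=o(\sqrt T)$. For fixed $t$, the sample $v_1$ is the rightmost particle with probability tending to one as $\b\uparrow\infty$. The curve $\Gamma_t$ does not depend on $\b$. Letting $\b$ grow fast enough with $t$ therefore gives the claim for the rightmost particle.

Part (ii) follows from \eqref{one}, \eqref{m} and Proposition \ref{local}. The convergence is locally uniform, because that proposition allows $s/t$ to vary with $t$.

For (iii), note that $S$ is convex and $\l(qt)=\l_t(q)$. As $\a<1/2$, Theorem \ref{thm.rate} shows that $t^\a\b\zeta_t\to\k(q)dq$ as distributions on $(0,1)$. These are positive measures, so the convergence is also vague. Insert this and Proposition \ref{local} into \eqref{defect}. We obtain
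\[
\b t\,\Delta_t(f)=\frac{t^{-\a}\sqrt T}\b\Bigl(\fr\!\!\!\phantom{x}\frac23\int_0^1f\,\EE(\k)+o(1)\Bigr)+O(\ln t).
\]
Since $t^{-\a}\sqrt T=t/T$ is a positive power of $t$, this proves (iii). \qed

\section{The critical window. Proof of Theorem \ref{thm.window}}

Here $r=1+O(t^{-1/2})$ and $S(s)=s-\sqrt t\,a(s/t)+O(1)$. Take $\l\equiv\sqrt2$ in Lemma \ref{front}(i). The corresponding curve has $g'=(1+r)/\sqrt2$, so it is at bounded distance from
\[
\bar g(s)=\sqrt2(s-t)-\sqrt t\,f(s/t).
\]
We obtain $\g\ge g-C$.

Next, $r-(g')^2/2=-(1-r)^2/4=O(1/t)$. Also $\int(g'-\sqrt2)dy$ is a centred Gaussian variable with bounded variance. The probability that it is less than $-\ln t$ is thus negligible compared with $\P(E_s)\ge t^{-C}$. Hence $I_g(s)\ge t^{-C}$, and Lemmas \ref{steep} and \ref{front}(ii) give
\[
\sup_s|\g(s)-\bar g(s)|=O(\ln^2t).
\]
By (W) and (S) we may replace the wall in the definition of $\nu$ by $\bar g$.

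Let $y^t(q)=(\bar g-Y)(qt)/\sqrt t$. By \eqref{cm}, the law of $y^t$ is obtained in two steps. First take a Brownian motion on $[0,t]$ started from $1$, conditioned to stay positive and weighted by $\exp(-(\b-\sqrt2)y_t)$, and rescale it. Then reweight it by
\begin{equation}\label{weight}
\exp\Bigl(\int_{(0,1)}y^t\,df'+f'(0+)y^t(0)-f'(1-)y^t(1)\Bigr).
\end{equation}

In the first step, the unscaled end point has density proportional to $\eee^{-(\b-\sqrt2)z-z^2/2t}\sinh(z/t)$. It is therefore stochastically smaller than a variable with density proportional to $z\eee^{-c_0z}$. Given the end point, the path is a three-dimensional Bessel bridge. So the rescaled path converges to the normalised excursion, and every exponential moment of its supremum stays bounded as $t\uparrow\infty$. In particular, the weights \eqref{weight} are uniformly integrable. It follows that $y^t$ converges to $y$ in law, and that the means converge.

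Since $\g(0)=-\sqrt2t+O(\ln^2t)$, Theorem \ref{thm.path} and (S) now give the convergence of the path of $v_1$. The rightmost particle is treated as in Section 5.3. By \eqref{one},
\[
\frac{\sqrt2qt-m(qt)}{\sqrt t}\longrightarrow f(q)+\E y(q)=G(q).
\]
By \eqref{m}, the left-hand side is concave in $q$, with right derivative $\sqrt t\,\bigl(\sqrt2-\b\zeta_t([0,q])\bigr)$. Hence $G$ is concave, and the derivatives converge wherever $G$ is differentiable. This is \eqref{window}. \qed

\end{document}
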